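\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ffi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Dir}{\mathcal{D}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{Propo}[Theo]{Proposition}
\newtheorem{definition}[Theo]{Definition}

\begin{document}

\begin{center}
\Large{A Short Existence Proof for Reaction-Cross Diffusion Systems}
\end{center}
\centerline{Claude. Autonomous unpublished manuscript}
\medskip

\begin{abstract}
We give a short proof of the theorem of Desvillettes, Lepoutre and Moussa on global weak solutions of two-species systems with concave cross diffusion, in any dimension. The Laplacian is replaced by a difference quotient of the Neumann heat semigroup. The approximate system is then an ordinary differential equation, and it inherits both the entropy and the duality estimates. A final, independent section shows that the gradient bounds of the original statement need two corrections.
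\end{abstract}

\section{Introduction}

Two competing species, with densities $u_1,u_2\ge0$, occupy a bounded open set $\Omega\subset\R^N$. As in the model of Shigesada, Kawasaki and Teramoto (SKT) \cite{SKT}, crowding lowers their growth rates and raises their diffusion rates. Throughout the paper, $(i,j)$ stands for $(1,2)$ or $(2,1)$. For $z\in\R_+^2$, we set
\begin{align*}
\mu_i(z)&:=d_{ii}(z_i)+a_{ij}(z_j), & A_i(z)&:=z_i\,\mu_i(z),\\
S_i(z)&:=s_{ii}(z_i)+s_{ij}(z_j), & R_i(z)&:=z_i\,(r_i-S_i(z)).
\end{align*}
The functions $d_{ii}$, $a_{ij}$ describe self and cross diffusion, and $s_{ii}$, $s_{ij}$ describe competition. The system for $u=(u_1,u_2)$ on $Q_T:=\,]0,T[\times\Omega$ is
\begin{equation}\label{eq:system}
\pa_t u_i-\Delta A_i(u)=R_i(u),\qquad \nabla u_i\cdot n=0\ \text{ on }\pa\Omega,\qquad u_i(0,\cdot)=u_i^{in},
\end{equation}
where $n$ is the outward normal. We work under the assumptions of \cite{DLM}, referred to together as \textbf{H}.
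\begin{itemize}
\item[\textbf{H1}] One has $r_i\ge0$. The functions $s_{ii},s_{ij}:\R_+\to\R_+$ are continuous and, as $\xi\to+\infty$,
\[
s_{ii}(\xi)=o\big(\xi\,d_{ii}(\xi)\big),\qquad s_{ij}(\xi)=o\Big(\xi\sqrt{d_{jj}(\xi)+a_{ij}(\xi)}\Big).
\]
\item[\textbf{H2}] The function $a_{ij}\in\mathscr{C}^0(\R_+)\cap\mathscr{C}^2(]0,+\infty[)$ is concave, $a_{ij}(0)=0$, and $\inf_{\xi>0}\xi^\alpha a_{ij}'(\xi)>0$ for some $\alpha\in\,]0,1[$.
\item[\textbf{H3}] The function $d_{ii}\in\mathscr{C}^0(\R_+)\cap\mathscr{C}^1(]0,+\infty[)$ is nondecreasing, and $d_{ii}(0)>0$.
\end{itemize}
Strictly sublinear competition terms, listed as an alternative in \cite{DLM}, satisfy \textbf{H1} because of \textbf{H3}.

\begin{definition}\label{def:weak}
A couple $u$ of nonnegative functions is a weak solution of \eqref{eq:system} on $[0,T]$ if, for $i=1,2$,
\begin{equation}\label{eq:L2}
\int_{Q_T}\big[d_{ii}(u_i)+a_{ij}(u_j)\big]\,u_i^2<+\infty,
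\end{equation}
and if, for every $\theta\in\mathscr{C}^\infty_c([0,T[\times\overline\Omega)$ with $\nabla\theta\cdot n=0$ on $\pa\Omega$,
\begin{equation}\label{eq:weak}
-\int_\Omega u_i^{in}\,\theta(0,\cdot)-\int_{Q_T}u_i\,\pa_t\theta-\int_{Q_T}A_i(u)\,\Delta\theta=\int_{Q_T}R_i(u)\,\theta .
\end{equation}
\end{definition}
By Lemma \ref{lem:growth} below, \eqref{eq:L2} makes all the terms of \eqref{eq:weak} integrable. We prove the following result.

\begin{Theo}\label{theo:main}
Let $\Omega\subset\R^N$, $N\ge1$, be a bounded open set of class $\mathscr{C}^2$, and assume \textnormal{\textbf{H}}. For all nonnegative $u^0=(u_1^{in},u_2^{in})\in L^2(\Omega)^2$ and all $T>0$, system \eqref{eq:system} has a weak solution on $[0,T]$ such that $\nabla u_i\in L^1(Q_T)$ and
\begin{gather}
\sum_{i=1}^2\bigg\|\mathbf{1}_{u_i>0}\sqrt{\frac{a_{ji}'(u_i)}{u_i}}\;\nabla u_i\bigg\|_{L^2(Q_T)}\le K_T\big(1+\|u^0\|_{L^2(\Omega)}\big),\label{eq:grad1}\\
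\sum_{i=1}^2\Big\|\nabla\sqrt{a_{ji}(u_i)}\Big\|_{L^2(Q_T)}+\Big\|\nabla\sqrt{a_{21}(u_1)\,a_{12}(u_2)}\Big\|_{L^2(Q_T)}\le K_T\big(1+\|u^0\|_{L^2(\Omega)}\big).\label{eq:grad2}
\end{gather}
The constant $K_T$ depends only on $T$, $\Omega$, the coefficients and an upper bound for the mass $\|u^0\|_{L^1(\Omega)}$. If $s_{12}$ and $s_{21}$ grow at most linearly, it does not depend on $u^0$ at all.
\end{Theo}

This is Theorem 1.2 of \cite{DLM} (we always refer to the arXiv version of February 2013), with three corrections. First, the factor $\theta$ is missing there from the right-hand side of \eqref{eq:weak}. Second, the weight in \eqref{eq:grad1} is printed without its square root, although the entropy inequality of \cite{DLM} is the one with the root. Third, $K_T$ is said to be independent of $u^0$ under \textbf{H} alone, whereas the argument given in \cite[Subsection 3.2]{DLM} uses the linear growth of the competition terms. The last two corrections are necessary: Section \ref{sec:examples} gives a counterexample to each of the printed claims.

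As an example, the Theorem applies, with $K_T$ independent of $u^0$, to linear competition terms and diffusion rates $\mu_i(u)=1+u_i^{p_i}+u_j^{q_j}$, where $p_i>0$ and $0<q_j<1$.
\bigskip

We turn to earlier work. The entropy of the SKT system was found in \cite{GGJ} and led to the existence theorem of \cite{CJ}. Its extension to concave rates, and its combination with the duality estimate of \cite{PS}, are due to \cite{DLM}; we use the same entropy. The hard part of the existence proof is to find an approximation which respects both estimates. In \cite{DLM}, a Galerkin method is combined with a time discretization and a regularization of the entropy. The simplest approach that we know of is the implicit time discretization of \cite{DLMT}, developed further in \cite{LM}. Each of its steps is a nonlinear elliptic system, solved by inverting the map $A$ and using $W^{2,p}$ regularity and the Leray--Schauder theorem. In \cite{LM}, the limit then relies on a nonlinear Aubin--Lions lemma.

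Our approximation is closest to that of Galiano and Velasco \cite{GV1,GV2}. They replace $\Delta$ by a rescaled convolution operator, and so recover existence for the SKT system with linear rates, positive self diffusion and data in $L^\infty\cap BV$. A space discretization plays the same role, in one dimension, in \cite{DDD}. Such operators have no chain rule, which is an obstacle for nonlinear rates. Hirvonen, J\"ungel and Pollino \cite{HJP} obtain substitute inequalities for superlinear powers, and leave the sublinear case open.

The present proof rests on two observations. The first is that the entropy dissipation has a two-point version for all concave rates, with no loss in the constants (Proposition \ref{prop:twopoint}). It is obtained by integrating along segments in the entropy variables, a device used by Tadmor \cite{Tad} for conservation laws; see \cite{JZ} for a related discrete chain rule. The second is that the Neumann heat kernel is a very convenient jump kernel. It encodes the boundary condition, and the Poincar\'e inequality, consistency and compactness all follow from its spectral decomposition. The resulting quadratic forms are classical \cite{FOT}, and the compactness argument is in the spirit of \cite{BBM}. We derive the duality estimate by integration in time, following \cite{Pierre}.

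In this way there is a single approximation parameter, the approximate system is solved by the Cauchy--Lipschitz theorem, and neither the entropy nor the diffusion rates are modified. No elliptic system and no dual problem has to be solved. No result of \cite{DLM} or of its sequels is used.
\bigskip

Section \ref{sec:prelim} contains the pointwise inequalities and the facts that we need on the heat semigroup. The approximate system is solved and estimated in Section \ref{sec:approx}, and the limit is taken in Section \ref{sec:proof}. Section \ref{sec:examples} presents the two counterexamples and plays no part in the proof.

\section{Preliminaries}\label{sec:prelim}

Since $\Omega$ has finitely many components, which can be treated separately, we assume it to be connected. We write $\overline f$ for the mean of $f$ on $\Omega$, and $d_*:=\min_i d_{ii}(0)$. Constants denoted by $C$ depend only on $T$, $\Omega$ and the coefficients. Those denoted by $K$ may also depend on an upper bound for $\|u^0\|_{L^1(\Omega)}$.

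\subsection{Entropy structure}

Concavity and $a_{ij}(0)=0$ imply
\begin{equation}\label{eq:concave}
\xi\,a_{ij}'(\xi)\le a_{ij}(\xi)\le C(1+\xi).
\end{equation}

\begin{definition}
For $\xi>0$ and $z\in\R_+^2$, we set
\[
\ffi_i(\xi):=\int_1^\xi\frac{a_{ji}'(t)}{t}\,\dd t,\quad \psi_i(\xi):=\int_1^\xi\ffi_i(t)\,\dd t,\quad g_i(\xi):=\int_1^\xi\sqrt{\frac{a_{ji}'(t)}{t}}\,\dd t,\quad h(z):=\sqrt{a_{21}(z_1)\,a_{12}(z_2)}.
\]
\end{definition}

\begin{Propo}\label{prop:twopoint}
For all $u,v\in\,]0,+\infty[^2$,
\[
\sum_{i=1}^2\big(A_i(u)-A_i(v)\big)\big(\ffi_i(u_i)-\ffi_i(v_i)\big)\ge d_*\sum_{i=1}^2|g_i(u_i)-g_i(v_i)|^2+4\,|h(u)-h(v)|^2 .
\]
\end{Propo}

\begin{proof}
Since $\ffi_i'>0$, the formula $\ffi_i(z_i(t))=(1-t)\ffi_i(v_i)+t\,\ffi_i(u_i)$ defines a $\mathscr{C}^1$ path $z$ from $v$ to $u$. Along it, $\ffi_i'(z_i)\dot z_i=\ffi_i(u_i)-\ffi_i(v_i)$. The left-hand side is therefore the integral over $[0,1]$ of
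\[
q:=\sum_i\ffi_i'(z_i)\,\dot z_i\,\frac{\dd}{\dd t}A_i(z)=\sum_i\big(d_{ii}+z_id_{ii}'+a_{ij}\big)\frac{a_{ji}'}{z_i}\,\dot z_i^2+2\,a_{21}'a_{12}'\,\dot z_1\dot z_2,
\]
where $d_{ii}$ and $a_{ji}$ are evaluated at $z_i$. We have $d_{ii}+z_id_{ii}'\ge d_*$, and $1/z_i\ge a_{ji}'/a_{ji}$ by \eqref{eq:concave}. Hence
\[
q\ge d_*\sum_i\frac{a_{ji}'}{z_i}\,\dot z_i^2+\frac{(a_{12}\,a_{21}'\,\dot z_1+a_{21}\,a_{12}'\,\dot z_2)^2}{a_{12}\,a_{21}}=d_*\sum_i\Big|\frac{\dd}{\dd t}g_i(z_i)\Big|^2+4\,\Big|\frac{\dd}{\dd t}h(z)\Big|^2,
\]
and Jensen's inequality concludes.
\end{proof}

\subsection{Growth of the nonlinearities}

We denote by $W(z):=\mu_1(z)z_1^2+\mu_2(z)z_2^2$ the quantity controlled by \eqref{eq:L2}.

\begin{lem}\label{lem:growth}
\begin{itemize}
\item[(i)] For $\xi>0$, one has $0\le\psi_i(\xi)\le C(1+\xi^2)$ and $-C\le\xi\ffi_i(\xi)\le\psi_i(\xi)+C(1+\xi)$.
\item[(ii)] One has $s_{ij}(z_j)\le C(1+W(z))$. For each $\eta>0$, there is $C_\eta$ such that, on $\R_+^2$,
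\[
A_i(z)+z_i\,(1+S_i(z))\le\eta\,W(z)+C_\eta .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) For $\xi\le1$, we have $0\le-\xi\ffi_i(\xi)\le\int_\xi^1a_{ji}'\le a_{ji}(1)$. For $\xi\ge1$, we have $0\le\ffi_i(\xi)\le a_{ji}'(1)\ln\xi$. In particular $\psi_i\ge0$. The other bounds follow from \eqref{eq:concave} and the identity $\psi_i(\xi)=\xi\ffi_i(\xi)-a_{ji}(\xi)+a_{ji}(1)$.

(ii) We have $|z|\le C\sqrt W$, hence $a_{ij}(z_j)\le C(1+\sqrt W)$. By \textbf{H1}, for every $\eta>0$,
\[
s_{ij}(z_j)\le\eta\,z_j\Big(\sqrt{d_{jj}(z_j)}+\sqrt{a_{ij}(z_j)}\Big)+C_\eta .
\]
This gives the first claim, and also $z_is_{ij}(z_j)\le\eta\,(z_i+z_j)\sqrt W+C_\eta z_i$. Moreover
\[
z_i\,d_{ii}(z_i)+z_i\,s_{ii}(z_i)\le\eta\,z_i^2d_{ii}(z_i)+C_\eta,\qquad z_i\,a_{ij}(z_j)\le\sqrt{W a_{ij}(z_j)}\le C(1+W^{3/4}).
\]
Young's inequality now yields the second claim.
\end{proof}

\subsection{Standard results on the heat semigroup}

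Let $(P_t)_{t>0}$ be the Neumann heat semigroup of $\Omega$. We use the two following textbook facts \cite[Chapters 1 and 2]{Davies}.
\begin{itemize}
\item $P_t$ has a bounded, nonnegative and symmetric kernel $p_t(x,y)$, with $\int_\Omega p_t(x,y)\,\dd y=1$.
\item $L^2(\Omega)$ has an orthonormal basis $(e_k)_{k\ge0}$ with $P_te_k=e^{-t\lambda_k}e_k$, where $e_0$ is constant and $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$. For $f=\sum f_ke_k$, the sum $\sum\lambda_kf_k^2$ equals $\|\nabla f\|^2_{L^2}$ if $f\in H^1(\Omega)$, and $+\infty$ otherwise.
\end{itemize}
For $0<\ep\le1$, we define
\[
\Delta_\ep:=\frac{P_\ep-\mathrm{Id}}{\ep},\qquad \Dir_\ep(f):=-\int_\Omega f\,\Delta_\ep f=\sum_k\frac{1-e^{-\ep\lambda_k}}{\ep}\,f_k^2 .
\]
The symmetry of the kernel gives
\begin{equation}\label{eq:ibp}
-\int_\Omega g\,\Delta_\ep f=\frac1{2\ep}\int_\Omega\int_\Omega p_\ep(x,y)\,\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\,\dd x\,\dd y .
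\end{equation}
Since $(1-e^{-\ep\lambda})/\ep$ increases to $\lambda$ as $\ep$ decreases to $0$, we have
\begin{equation}\label{eq:mono}
\Dir_\ep(f)\uparrow\|\nabla f\|_{L^2}^2\in[0,+\infty]\ \text{ as }\ep\downarrow0,\qquad \Dir_\ep(f)\ge(1-e^{-\lambda_1})\,\|f-\overline f\|_{L^2}^2 .
\end{equation}
For $\delta>0$, the operator $P_{\delta/2}$ maps $L^1$ to $L^2$, and $(1+\lambda)e^{-\delta\lambda/2}$ is bounded on $\R_+$. Hence, uniformly in $\ep$,
\begin{equation}\label{eq:smooth}
\|P_\delta f\|_{H^1}+\|\Delta_\ep P_\delta f\|_{L^2}\le C_\delta\,\|f\|_{L^1}.
\end{equation}
Finally, if $\theta\in\mathscr{C}^2(\overline\Omega)$ and $\nabla\theta\cdot n=0$ on $\pa\Omega$, then $\Delta_\ep\theta=\ep^{-1}\int_0^\ep P_t\Delta\theta\,\dd t$, so that
\begin{equation}\label{eq:consist}
\|\Delta_\ep\theta\|_{L^\infty}\le\|\Delta\theta\|_{L^\infty},\qquad \Delta_\ep\theta\to\Delta\theta\ \text{ in }L^2(\Omega)\text{ as }\ep\to0 .
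\end{equation}

\section{Approximate system}\label{sec:approx}

\subsection{Notations}

Fix $\ep\in\,]0,1]$. Let $R_i^\ep$ be obtained from $R_i$ by replacing each competition term $s$ with
\[
s^\ep(\xi):=\inf_{\xi'\ge0}\big(s(\xi')+|\xi-\xi'|/\ep\big).
\]
This function is Lipschitz, satisfies $0\le s^\ep\le s$, and tends to $s$ locally uniformly as $\ep\to0$. We consider the ordinary differential equation in $L^\infty(\Omega)^2$
\begin{equation}\label{eq:approx}
\pa_tu_i=\Delta_\ep A_i(u)+R_i^\ep(u),\qquad u_i(0)=\ep+\min(u_i^{in},1/\ep).
\end{equation}
Its right-hand side is bounded and Lipschitz on each set $\{\kappa\le u_1,u_2\le1/\kappa\}$, $\kappa>0$. By the Cauchy--Lipschitz theorem, it has a maximal solution $u\in\mathscr{C}^1([0,T_*[;L^\infty(\Omega)^2)$ with values in the union of these sets. If $T_*<+\infty$, this solution remains in none of them. We write $r:=\max(r_1,r_2)$ and $\ell_0:=1+\|u^0\|_{L^2(\Omega)}$.

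\subsection{Duality estimate}

\begin{Propo}\label{prop:dual}
For $t\le T$ with $t<T_*$,
\[
\|u(t)\|_{L^1(\Omega)}\le C\big(1+\|u^0\|_{L^1(\Omega)}\big),\qquad\int_{Q_t}W(u)\le K\ell_0^2 .
\]
\end{Propo}

\begin{proof}
Let $v:=e^{-rt}u_i$ and $\mu:=\mu_i(u)$. Then $\pa_tv\le\Delta_\ep(\mu v)$, and integration over $\Omega$ gives the first bound. Integration in time gives instead
\[
v\le v(0)+\Delta_\ep V,\qquad V(t):=\int_0^t\mu v .
\]
We multiply this by $\pa_tV=\mu v\ge0$ and integrate over $Q_t$. With $m:=\overline{v(0)}$, we get
\[
\int_{Q_t}\mu v^2\le\int_\Omega v(0)V(t)-\frac12\Dir_\ep(V(t))=m\int_{Q_t}\mu v+\int_\Omega\big(v(0)-m\big)\big(V(t)-\overline{V(t)}\big)-\frac12\Dir_\ep(V(t)).
\]
By \eqref{eq:mono} and Young's inequality,
\begin{equation}\label{eq:dual}
\int_{Q_t}\mu v^2\le m\int_{Q_t}\mu v+C\,\|v(0)-m\|_{L^2(\Omega)}^2 .
\end{equation}
Where $v\ge2m$, we have $m\mu v\le\mu v^2/2$. Elsewhere, $m\mu v\le2m^2\big[d_{ii}(2me^{rT})+a_{ij}(u_j)\big]$, and the integral of this function is at most $K$ by \eqref{eq:concave} and the first bound. The second bound follows.
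\end{proof}

\subsection{Existence}

\begin{Propo}
One has $T_*>T$.
\end{Propo}

\begin{proof}
Suppose that $T_*\le T$. By Proposition \ref{prop:dual} and Lemma \ref{lem:growth}, $A_i(u)\in L^1(Q_{T_*})$. Since
\[
\pa_tu_i\le\ep^{-1}\|p_\ep\|_{L^\infty}\|A_i(u)\|_{L^1(\Omega)}+r\,u_i,
\]
$u$ is bounded on $Q_{T_*}$. Then $\pa_tu_i\ge-\big(\mu_i(u)/\ep+S_i(u)\big)u_i\ge-c\,u_i$ for some constant $c>0$, so that $u_i\ge\ep e^{-cT}$. This contradicts the maximality of $T_*$.
\end{proof}

\subsection{Entropy estimate}

\begin{Propo}\label{prop:entropy}
One has
\[
\int_0^T\Big[\sum_i\Dir_\ep(g_i(u_i))+\Dir_\ep(h(u))\Big]\dd t\le\Lambda,
\]
where $\Lambda=K\ell_0^2$ in general, and $\Lambda=C\ell_0^2$ if $s_{12}$ and $s_{21}$ grow at most linearly.
\end{Propo}

\begin{proof}
Let $\mathscr{E}:=\sum_i\int_\Omega\psi_i(u_i)$. We multiply \eqref{eq:approx} by $\ffi_i(u_i)$, integrate and sum. By \eqref{eq:ibp} and Proposition \ref{prop:twopoint}, applied to the points $u(t,x)$ and $u(t,y)$,
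\[
\mathscr{E}'+d_*\sum_i\Dir_\ep(g_i(u_i))+4\,\Dir_\ep(h(u))\le\sum_i\int_\Omega\ffi_i(u_i)\,R_i^\ep(u).
\]
The competition terms contribute positively only where $u_i<1$, and there $s_{ii}(u_i)\le C$. Lemma \ref{lem:growth} (i) thus gives
\[
\ffi_i(u_i)\,R_i^\ep(u)\le C\big(1+u_i+\psi_i(u_i)+s_{ij}(u_j)\big),\qquad 0\le\mathscr{E}(0)\le C\ell_0^2 .
\]
By Proposition \ref{prop:dual} and Lemma \ref{lem:growth} (ii), $\int_{Q_T}u_i\le C\ell_0$ and $\int_{Q_T}s_{ij}(u_j)\le K\ell_0^2$. The latter integral is at most $C\ell_0$ if $s_{ij}$ grows at most linearly. Gr\"onwall's lemma concludes.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

We now write $u^\ep$ for the solution of \eqref{eq:approx}. By Proposition \ref{prop:dual} and Lemma \ref{lem:growth} (ii), $u^\ep$ is bounded in $L^2(Q_T)$, and $A_i(u^\ep)$ and $R_i^\ep(u^\ep)$ are uniformly integrable on $Q_T$.

Let $\gamma:=(1-\alpha)/2$, where $\alpha$ is the exponent of $a_{ji}$ in \textbf{H2}, and let $F(z)$ be any of the functions
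\begin{equation}\label{eq:list}
z_i^\gamma,\qquad\sqrt{a_{ji}(z_i)},\qquad g_i(\max(z_i,\kappa))\ \ (\kappa>0),\qquad h(z).
\end{equation}
By \textbf{H2} and \eqref{eq:concave}, the first three have derivatives bounded by $Cg_i'$, with $C$ independent of $\kappa$. So \eqref{eq:ibp}, the monotonicity in \eqref{eq:mono} and Proposition \ref{prop:entropy} give
\begin{equation}\label{eq:F}
\int_0^T\Dir_\delta(F(u^\ep))\,\dd t\le C\Lambda\qquad\text{for }0<\ep\le\delta\le1 .
\end{equation}

\noindent\textit{Step 1: Compactness.} For $\xi,\xi'\ge0$, we have $|\xi-\xi'|\le\gamma^{-1}(1+\xi+\xi')\,|\xi^\gamma-\xi'^\gamma|$. By the Cauchy--Schwarz inequality and \eqref{eq:F}, for $\ep\le\delta$,
\begin{align*}
\|u_i^\ep-P_\delta u_i^\ep\|_{L^1(Q_T)}&\le\int_0^T\int_\Omega\int_\Omega p_\delta(x,y)\,|u_i^\ep(t,x)-u_i^\ep(t,y)|\,\dd x\,\dd y\,\dd t\\
&\le C\,\|1+u_i^\ep\|_{L^2(Q_T)}\Big(\delta\int_0^T\Dir_\delta\big((u_i^\ep)^\gamma\big)\,\dd t\Big)^{1/2}=O(\sqrt\delta),
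\end{align*}
uniformly in $\ep$. On the other hand, $\pa_tP_\delta u_i^\ep=\Delta_\ep P_\delta A_i(u^\ep)+P_\delta R_i^\ep(u^\ep)$. For fixed $\delta$, \eqref{eq:smooth} shows that $(P_\delta u_i^\ep)_\ep$ is bounded in $W^{1,1}(Q_T)$, hence relatively compact in $L^1(Q_T)$ by Rellich's theorem. The sequence $(u^{1/k})_{k\ge1}$ is therefore totally bounded in $L^1(Q_T)^2$. Along a subsequence, $u^\ep\to u\ge0$ in $L^1(Q_T)^2$ and almost everywhere.
\medskip

\noindent\textit{Step 2: The equation.} Fatou's lemma and Proposition \ref{prop:dual} give \eqref{eq:L2}. By Vitali's theorem, $A_i(u^\ep)\to A_i(u)$ and $R_i^\ep(u^\ep)\to R_i(u)$ in $L^1(Q_T)$. For a test function $\theta$, equation \eqref{eq:approx} and the symmetry of $\Delta_\ep$ give
\[
-\int_\Omega u_i^\ep(0)\,\theta(0,\cdot)-\int_{Q_T}u_i^\ep\,\pa_t\theta-\int_{Q_T}A_i(u^\ep)\,\Delta_\ep\theta=\int_{Q_T}R_i^\ep(u^\ep)\,\theta .
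\]
By \eqref{eq:consist}, $\Delta_\ep\theta$ is uniformly bounded and tends to $\Delta\theta$ in measure on $Q_T$. We obtain \eqref{eq:weak} in the limit.
\medskip

\noindent\textit{Step 3: The gradient bounds.} Each $F$ in \eqref{eq:list} is continuous on $\R_+^2$ and grows at most linearly, so $F(u)\in L^2(Q_T)$. We let $\ep\to0$ in \eqref{eq:F}, using Fatou's lemma in the double integral \eqref{eq:ibp}. We then let $\delta\to0$, using \eqref{eq:mono} and monotone convergence. This gives
\[
\|\nabla F(u)\|_{L^2(Q_T)}^2\le C\Lambda .
\]
The second and fourth choices of $F$ yield \eqref{eq:grad2}. The first one, together with $u_i^{1-\gamma}\in L^2(Q_T)$ and the chain rule, yields $\nabla u_i=\gamma^{-1}u_i^{1-\gamma}\nabla u_i^\gamma\in L^1(Q_T)$. For the third one, $\nabla F(u)=\mathbf{1}_{u_i>\kappa}\,g_i'(u_i)\nabla u_i$, and \eqref{eq:grad1} follows as $\kappa\to0$. Theorem \ref{theo:main} is proven. \qed

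\section{On the form of the gradient bounds}\label{sec:examples}

This section justifies the corrections made to the statement of \cite{DLM}. In both examples,
\[
\Omega=\,]0,1[,\quad T=1,\quad r_1=r_2=0,\quad s_{11}=s_{22}=s_{21}=0,\quad d_{11}=1,\quad a_{12}(\xi)=\sqrt\xi .
\]
In particular, every weak solution conserves the mass of $u_2$.

\subsection{The square root}

Take $s_{12}=0$, $d_{22}=1$, $a_{21}(\xi)=\sqrt\xi$ and $u^0=(\eta(2+\cos\pi x),0)$. Any weak solution has $u_2=0$, hence $u_1=\eta(2+e^{-\pi^2t}\cos\pi x)$. The $L^2(Q_1)$ norm of $a_{21}'(u_1)\,\pa_xu_1/u_1$ is a positive multiple of $\eta^{-1/2}$, which is unbounded as $\eta\to0$. So \eqref{eq:grad1} is false without the square root.

\subsection{The dependence on the mass}

\begin{Propo}
There exist $a=a_{21}$, $d=d_{22}$ and a nondecreasing $s=s_{12}$ for which \textnormal{\textbf{H}} holds and the following is true. For each $k\ge1$, there is a smooth positive $u^0$ from which no weak solution satisfies
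\[
\big\|\pa_x\sqrt{a(u_1)}\big\|_{L^2(Q_1)}\le k\,\big(1+\|u^0\|_{L^2(\Omega)}\big).
\]
\end{Propo}

The idea is that a large self diffusion keeps $u_2$ close to its mean, with a small deviation dictated by $u_1$. A steep $s$ amplifies this deviation and removes the first species where it is already scarce.

\begin{proof}
\textit{Step 1: The function $a$.} Choose a positive $\beta\in\mathscr{C}^1(\R)$ with $-\beta/2\le\beta'\le0$, such that $\beta(y)=e^{-y/2}$ for $y\le0$, and $\beta=n^{-3}$ on $[n^2,n^2+n]$ for all large integers $n$. It is integrable at $+\infty$, so we may define $a$ by $a(0)=0$ and $\xi a'(\xi)=\beta(-\ln\xi)$. Then $a$ satisfies \textbf{H2}, with $a'(\xi)\ge\xi^{-1/2}$ and $a(\xi)^2\le C(1+\xi)$. For large $n$, we have $a'(\xi)=n^{-3}/\xi$ on $I_n:=[e^{-n^2-n},e^{-n^2}]$.
\medskip

\noindent\textit{Step 2: A scalar equation.} Fix $M\ge3$, $b\ge0$ and $\Gamma>0$, and let $c:=1+\sqrt M$. We construct a smooth $f$ with $0<f\le1$, and a nondecreasing Lipschitz function $\sigma$, equal to $b$ near $-\infty$ and to a constant $b'$ near $+\infty$, such that the Neumann problem
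\begin{equation}\label{eq:scalar}
\pa_tw=c\,\pa_x^2w-w\,\sigma\big(\overline{a(w)}-a(w)\big),\qquad w(0)=f,
\end{equation}
has no nonnegative weak solution $w\in L^2(Q_1)$ with $\|\pa_x\sqrt{a(w)}\|_{L^2(Q_1)}\le\Gamma$.

For large $n$, let $\rho:=e^{-n/2}$, $U:=1+\rho+\cos\pi x$, $f:=e^{-n^2}U/3$ and $\lambda:=b+c\pi^2$. The function $w:=e^{-\lambda t}f$ satisfies
\[
\pa_tw=c\,\pa_x^2w-w\,\big(b+c\pi^2(1+\rho)/U\big).
\]
For $t\le1/\lambda$ it takes its values in $I_n$, so that $\overline{a(w)}-a(w)=n^{-3}(\overline{\ln U}-\ln U)$. The potential $b+c\pi^2(1+\rho)/U$ is a smooth increasing function of this quantity, independent of $t$ and larger than $b$. We extend this function from its compact interval of definition to a function $\sigma$ as above. Then $w$ solves \eqref{eq:scalar} on $[0,1/\lambda]$.

It is the only solution there. Indeed, any solution lies between $e^{-b'}\min f$ and $1$ by the maximum principle. On this range $a$ is Lipschitz, and Gr\"onwall's lemma in $L^2(\Omega)$ applies. Finally, $\ln U$ varies by at least $\ln3$ on $[1-\sqrt\rho,1]$, whence
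\[
\int_0^{1/\lambda}\!\!\int_\Omega\big|\pa_x\sqrt{a(w)}\big|^2\ge\frac{n^{-6}}{4a(1)\lambda}\int_\Omega|\pa_x\ln U|^2\ge\frac{n^{-6}e^{n/4}}{4a(1)\lambda}.
\]
We fix $n$ so large that this exceeds $\Gamma^2$.
\medskip

\noindent\textit{Step 3: The system.} We claim that the following holds for all large $D$. Let $d$ satisfy \textbf{H3}, let $s$ be continuous with $0\le s\le\sqrt d$, and suppose that
\begin{equation}\label{eq:ds}
d(\xi)=D,\qquad s(\xi)=\sigma\big(D(\xi-M)/M\big)\qquad\text{for }|\xi-M|\le1 .
\end{equation}
Then no weak solution with $u^0=(f,M)$ satisfies $\|\pa_x\sqrt{a(u_1)}\|_{L^2(Q_1)}\le\Gamma$. Suppose on the contrary that such $d$, $s$ and $u$ exist along a sequence $D\to+\infty$.

Testing \eqref{eq:weak} against the eigenfunctions $\cos k\pi x$, we find $\pa_tP_\delta u_i\le\pa_x^2P_\delta A_i(u)$. We integrate in time, multiply by $P_\delta A_i(u)\ge0$ and argue as in Proposition \ref{prop:dual}. Letting $\delta\to0$ with Fatou's lemma, we obtain \eqref{eq:dual} for $v=u_i$ and $t=1$. For $i=1$, this bounds $u_1$ in $L^2(Q_1)$ independently of $D$, as before. For $i=2$, it reads $\int_{Q_1}A_2(u)(u_2-M)\le0$.

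Set $\zeta:=D(u_2-M)/M$ and $B:=u_2\,d(u_2)-MD$. Since $d$ is nondecreasing, $B$ has the sign of $u_2-M$, and $|B|\ge\max(D,d(u_2))\,|u_2-M|$. Using $\overline{u_2}=M$ and $u_2(u_2-M)\ge M(u_2-M)$, we deduce
\begin{equation}\label{eq:zeta}
\int_{Q_1}\zeta^2\le\frac{D}{M^2}\int_{Q_1}|B|\,|u_2-M|\le-\int_{Q_1}a(u_1)\,\zeta .
\end{equation}
All three terms are therefore bounded, and $u_2\to M$ in $L^2(Q_1)$. On the set $E:=\{|u_2-M|>1\}$, both $M|\zeta|$ and $s(u_2)^2$ are at most $|B|$, and $\int_E|B|=O(1/D)$. Outside $E$, we have $B=M\zeta$ and $s(u_2)=\sigma(\zeta)$. As $\sigma$ is bounded and $|E|\to0$,
\[
B-M\zeta\to0\ \text{ in }L^1(Q_1),\qquad s(u_2)-\sigma(\zeta)\to0\ \text{ in }L^2(Q_1).
\]

Next, $|\pa_xu_1|\le C(1+u_1)\,|\pa_x\sqrt{a(u_1)}|$ is bounded in $L^1(Q_1)$, and the first equation bounds $\pa_tu_1$ in $L^1(0,1;H^{-3}(\Omega))$. These two bounds make $u_1$ relatively compact in $L^1(Q_1)$, by the Aubin--Lions lemma \cite[Corollary 4]{Simon}. Along a subsequence, $u_1\to w$ in $L^1$ and weakly in $L^2$, $a(u_1)\to a(w)$ in $L^2$, and $\zeta\rightharpoonup\zeta_\infty$ in $L^2$.

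Then $A_2(u)-MD\rightharpoonup M(\zeta_\infty+a(w))$ in $L^1$, and the second equation shows that this limit does not depend on $x$. Since $\overline\zeta=0$, we get $\zeta_\infty=\overline{a(w)}-a(w)$. Now \eqref{eq:zeta} gives
\[
\limsup\int_{Q_1}\zeta^2\le-\int_{Q_1}a(w)\,\zeta_\infty=\int_{Q_1}\zeta_\infty^2,
\]
so $\zeta\to\zeta_\infty$ and $s(u_2)\to\sigma(\zeta_\infty)$ strongly in $L^2$. Passing to the limit in the first equation, we see that $w$ solves \eqref{eq:scalar}. By lower semicontinuity, $\|\pa_x\sqrt{a(w)}\|_{L^2(Q_1)}\le\Gamma$, which contradicts Step 2.
\medskip

\noindent\textit{Step 4: Gluing.} Let $b_0:=0$ and $D_0:=1$. For $k=1,2,\dots$, apply Steps 2 and 3 with $M=3k$, $b=b_{k-1}$ and $\Gamma=k(2+3k)$. This provides $f_k$, $\sigma_k$ and $b_k:=b'$. Choose $D=D_k\ge\max(D_{k-1},b_k^2)$ so large that the claim of Step 3 holds, and that $\sigma_k(-D_k/M)=b_{k-1}$ and $\sigma_k(D_k/M)=b_k$.

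Define $d$ and $s$ on each interval $[3k-1,3k+1]$ by \eqref{eq:ds}. On the remaining intervals of $\R_+$, extend $s$ by constants and $d$ as a positive nondecreasing $\mathscr{C}^1$ function. Then $s$ is continuous and nondecreasing, and $s\le\sqrt d$, so \textbf{H} holds. The datum $u^0=(f_k,3k)$ satisfies $k(1+\|u^0\|_{L^2(\Omega)})\le k(2+3k)$, and Step 3 concludes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, 439--455. IOS Press, 2001.

\bibitem{CJ} L.~Chen and A.~J\"ungel. Analysis of a parabolic cross-diffusion population model without self-diffusion. \emph{J. Differential Equations}, 224:39--59, 2006.

\bibitem{DDD} E.~S. Daus, L.~Desvillettes and H.~Dietert. About the entropic structure of detailed balanced multi-species cross-diffusion equations. arXiv:1803.09808, 2018.

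\bibitem{Davies} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem{DLM} L.~Desvillettes, T.~Lepoutre and A.~Moussa. Entropy, duality and cross diffusion. arXiv:1302.1028, 2013. Published in \emph{SIAM J. Math. Anal.}, 46:820--853, 2014.

\bibitem{DLMT} L.~Desvillettes, T.~Lepoutre, A.~Moussa and A.~Trescases. On the entropic structure of reaction-cross diffusion systems. \emph{Comm. Partial Differential Equations}, 40:1705--1747, 2015.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, 1994.

\bibitem{GGJ} G.~Galiano, M.~L. Garz\'on and A.~J\"ungel. Semi-discretization in time and numerical convergence of solutions of a nonlinear cross-diffusion population model. \emph{Numer. Math.}, 93:655--673, 2003.

\bibitem{GV1} G.~Galiano and J.~Velasco. Well-posedness of a cross-diffusion population model with nonlocal diffusion. arXiv:1905.04004, 2019.

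\bibitem{GV2} G.~Galiano and J.~Velasco. Convergence of solutions of a rescaled evolution nonlocal cross-diffusion problem to its local diffusion counterpart. arXiv:2110.10636, 2021.

\bibitem{HJP} P.~Hirvonen, A.~J\"ungel and A.~Pollino. Superlinear nonlocal diffusion systems for multispecies populations: well-posedness and discrete chain rules. arXiv:2609.09921, 2026.

\bibitem{JZ} A.~J\"ungel and A.~Zurek. A convergent structure-preserving finite-volume scheme for the Shigesada--Kawasaki--Teramoto population system. arXiv:2011.08731, 2020.

\bibitem{LM} T.~Lepoutre and A.~Moussa. Entropic structure and duality for multiple species cross-diffusion systems. \emph{Nonlinear Anal.}, 159:298--315, 2017.

\bibitem{Pierre} M.~Pierre. Global existence in reaction-diffusion systems with control of mass: a survey. \emph{Milan J. Math.}, 78:417--455, 2010.

\bibitem{PS} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with dissipation of mass. \emph{SIAM J. Math. Anal.}, 28:259--269, 1997.

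\bibitem{SKT} N.~Shigesada, K.~Kawasaki and E.~Teramoto. Spatial segregation of interacting species. \emph{J. Theoret. Biol.}, 79:83--99, 1979.

\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.}, 146:65--96, 1987.

\bibitem{Tad} E.~Tadmor. The numerical viscosity of entropy stable schemes for systems of conservation laws. I. \emph{Math. Comp.}, 49:91--103, 1987.

\end{thebibliography}

\end{document}
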